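\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\rt}{\tilde\rho}
\newcommand{\ut}{\tilde u}
\newcommand{\Mt}{\tilde M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Stationary compressible outflow through a curved boundary:\\
a short proof of existence and stability}
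\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suzuki and Zhang proved that the supersonic outflow problem for the compressible
Navier--Stokes equation in a perturbed half-space has a unique small stationary
solution, which is asymptotically stable. We give a short proof of their theorems.
In the energy identity for any derivative of the density gradient, the rotational
part of the viscous force contributes only a boundary integral, and the outflow
reduces this integral to a lower-order term. All spatial derivatives can therefore
be estimated together in Cartesian coordinates, with no use of the Stokes system,
and the stationary solution is obtained directly by contraction.
The constants depend on the domain only through a Sobolev bound for its boundary.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] compressible Navier--Stokes equation, outflow problem,
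stationary solution, asymptotic stability, boundary dissipation
\item[{\it 2020 Mathematics Subject Classification:}] 35B35; 35B40; 76N06; 76N10
\end{description}

\section{Introduction}

Let $M\in H^9(\R^2)$, and let a compressible viscous fluid fill the perturbed
half-space $\Omega:=\{x=(x_1,x')\in\R^3 : x_1>M(x')\}$.
Its density $\rho>0$ and velocity $u$ obey
\begin{subequations}\label{ns}
\begin{gather}
\rho_t+\dv(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)=Lu-\nabla p(\rho),\qquad
L:=\mu_1\Delta+(\mu_1+\mu_2)\nabla\dv .
\end{gather}
Here $p(\rho)=K\rho^\gamma$, and the constants satisfy $K>0$, $\gamma\ge1$, $\mu_1>0$
and $2\mu_1+3\mu_2\ge0$. In particular $\mu_1+\mu_2$ and $\mu:=2\mu_1+\mu_2$ are
positive. Writing $n$ for the outer unit normal and $e_1:=(1,0,0)$, we prescribe
\begin{gather}
(\rho,u)|_{t=0}=(\rho_0,u_0),\\
u|_{\pd\Omega}=u_b(x'),\qquad \inf_{\pd\Omega}u_b\cdot n>0,\qquad
\lim_{x_1\to\infty}(\rho,u)=(\rho_+,u_+e_1).\label{bc}
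\end{gather}
\end{subequations}
Thus the fluid leaves $\Omega$ through the whole boundary. The end state has
$\rho_+>0$ and moves toward the boundary at supersonic speed:
\begin{equation}\label{super}
a:=\frac{-u_+}{\sqrt{p'(\rho_+)}}>1 .
\end{equation}

The energy method for compressible viscous flow in domains with boundary goes back to
Matsumura and Nishida \cite{MN}. On the half-line, Matsumura \cite{Ma} listed the
expected asymptotic states of the outflow problem. Kawashima, Nishibata and Zhu
\cite{KNZ} proved that the stationary one is stable, and convergence rates were
found in \cite{NNY}. Kagei and Kawashima \cite{KK} and Nakamura and Nishibata
\cite{NN} obtained the corresponding results for planar flows in the flat half-space.
When $M\not\equiv0$, the stationary problem is no longer a system of ordinary
differential equations. Existence, uniqueness and stability in this case are due to
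Suzuki and Zhang \cite{SZ}, and Li, Suzuki and Zhang \cite{LSZ} extended them to
heat-conductive fluids.

The proof in \cite{SZ} follows the scheme of \cite{MN}. Tangential and normal
derivatives are estimated separately in flattened coordinates and then combined by
induction, using a Cattabriga estimate for the Stokes system that must first be
proved on $\Omega$. The stationary solution is reached through time-global and
time-periodic solutions, following Valli \cite{Va}. The separate treatment of
tangential and normal derivatives is also found in the recent work of Kang, Kim and
Lee \cite{KKL} on shocks in the three-dimensional outflow problem.
Our purpose is to prove the main theorems of \cite{SZ} without these steps.
We use only the planar profile of \cite{KNZ} and classical linear tools.
In particular, we include a proof of time-local solvability.

\subsection{Notation}\label{notation}

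Function spaces are taken over $\Omega$ unless another set is indicated. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2$,
and $\|\cdot\|_k$ for the norm of $H^k$. The space $H^k_\beta$ has the norm
$\|f\|_{k,\beta}:=\|e^{\beta x_1/2}f\|_k$, and $L^2_\beta:=H^0_\beta$. It embeds in
$H^k$, because $x_1$ is bounded below on $\Omega$.
Put $\Mt(x):=x_1-M(x')$. The cells
\[
Q_j:=\{x:(\Mt(x),x')\in j+(0,1)^3\},\qquad j\in\mathbb Z^3,\quad j_1\ge0,
\]
tile $\Omega$. Coefficients will be measured in the uniformly local space
$H^k_{\rm ul}$, whose norm is $[f]_k:=\sup_j\|f\|_{H^k(Q_j)}$.
On a time interval $[0,T]$ we abbreviate $L^2(0,T;Y)$ and $C([0,T];Y)$ to $L^2Y$ and
$CY$. For pairs $\Phi=(\vp,\psi)$ of a scalar and a vector field, set
\begin{align*}
X(0,T)&:=\{\Phi\in CH^3:\nabla\vp\in L^2H^2,\ \nabla\psi\in L^2H^3\},\\
X_\beta(0,T)&:=\{\Phi\in X(0,T):\Phi\in CL^2_\beta,\ \nabla\psi\in L^2L^2_\beta\}.
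\end{align*}

The positive constants $c$, $C$, and those implied by $\lesssim$, depend only on
$\mu_1,\mu_2,K,\gamma,\rho_+,u_+$ and an upper bound for $\|M\|_{H^9}$. Such a bound
also controls $\|M\|_{W^{7,\infty}}$. The exponent $\beta\le\min\{1,\alpha/2\}$, with
$\alpha$ from Proposition \ref{planar}, is fixed in terms of these quantities in the
proof of Proposition \ref{linear}. Until then, constants do not depend on $\beta$.
The letter $\ep$ denotes a sufficiently small positive number, chosen after $\beta$.

\subsection{Main results}

The stationary flow is built on the following planar profile $(\rt,\ut)$,
$\ut:=\ut_1e_1$.

\begin{proposition}[\cite{KNZ}]\label{planar}
Assume \eqref{super}. There is $\alpha>0$ such that, if
$\tilde\delta:=|\ut_b-u_+|$ is small, the problem
\begin{equation}\label{ode}
(\rt\ut_1)'=0,\quad (\rt\ut_1^2+p(\rt))'=\mu\ut_1'',\quad
\ut_1(0)=\ut_b,\quad (\rt,\ut_1)(\infty)=(\rho_+,u_+)
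\end{equation}
has a unique solution on $[0,\infty)$ with $\inf\rt>0$. For each $k\ge0$,
\begin{equation}\label{decay}
|\pd_s^k(\rt-\rho_+,\ut_1-u_+)(s)|\le C_k\tilde\delta e^{-\alpha s}.
\end{equation}
\end{proposition}

The size of the boundary data is
$\delta:=\|u_b-\ut_be_1\|_{H^{13/2}(\pd\Omega)}+\tilde\delta$.
Let $U$ be an extension of $u_b-\ut_be_1$ to $\Omega$ which vanishes for $\Mt>1$ and
satisfies $\|U\|_7\lesssim\delta$. By a stationary solution we mean a
time-independent solution of the equations in \eqref{ns} with \eqref{bc} and
$\inf\rho>0$.

\begin{theorem}\label{th1}
Assume \eqref{super}. There are positive constants $\beta\le\alpha/2$, $\ep_0$,
$\ep_1$, $C_0$ such that for $\delta\le\ep_0$ there is a stationary solution
$(\rho^s,u^s)$ with
\[
\|\Theta\|_{5,\beta}\le C_0\delta,\qquad
\Theta:=(\rho^s-\rt\circ\Mt,\ u^s-\ut\circ\Mt-U).
\]
It is the only stationary solution for which $\Theta\in L^2_\beta\cap H^3$ and
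$\|\Theta\|_3\le\ep_1$.
\end{theorem}

Initial data are called \emph{compatible} if they satisfy the compatibility
conditions of orders $0$ and $1$, that is,
\begin{equation}\label{compat}
u_0=u_b,\qquad \rho_0\,u_0\cdot\nabla u_0=Lu_0-\nabla p(\rho_0)
\qquad\text{on }\pd\Omega .
\end{equation}

\begin{theorem}\label{th2}
Assume \eqref{super}. There are $\ep_0,C_0,\zeta>0$ with the following property.
If the data are compatible and
\[
\|(\rho_0-\rho^s,u_0-u^s)\|_{0,\beta}+\|(\rho_0-\rho^s,u_0-u^s)\|_3+\delta\le\ep_0,
\]
then \eqref{ns} has exactly one solution with
$(\rho-\rho^s,u-u^s)\in X_\beta(0,T)$ for all $T>0$, and
\[
\|(\rho-\rho^s,u-u^s)(t)\|_{L^\infty}\le C_0e^{-\zeta t}.
\]
\end{theorem}

The weight is needed only for the rate.

\begin{theorem}\label{th3}
Assume \eqref{super}. There is $\ep_0>0$ with the following property. If the data are
compatible and $\|(\rho_0-\rho^s,u_0-u^s)\|_3+\delta\le\ep_0$, then \eqref{ns} has
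exactly one solution with $(\rho-\rho^s,u-u^s)\in X(0,T)$ for all $T>0$, and
\[
\|(\rho-\rho^s,u-u^s)(t)\|_{L^\infty}\to0\quad\text{as }t\to\infty .
\]
\end{theorem}

\begin{corollary}\label{cor}
For every $M_0>0$, the constants in Theorems \ref{th1}--\ref{th3} can be chosen
uniformly over all domains with $\|M\|_{H^9}\le M_0$.
\end{corollary}

\begin{remark}
These statements contain Theorems 1.2--1.4 and Corollary 1.5 of \cite{SZ}, in the
numbering of the arXiv version. There the stationary solution is found, and is
unique, in the class $\|\Theta\|_{0,\beta}^2+\|\Theta\|_m^2\le C\delta$ with
$m=3,4,5$. For small $\delta$, that class contains our solution and lies in our
uniqueness class. The corollary in \cite{SZ} requires $M_0$ to be small, because of
the constant in the Cattabriga estimate. Here $M_0$ is arbitrary.
\end{remark}

The idea of the proof is as follows. Let $\vp$ and $\psi$ be the perturbations of
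$\log\rho$ and $u$. For any multi-index $\nu$, put $z:=\nabla\pd^\nu\vp$ and
$\omega:=\curl\pd^\nu\psi$. Since $L=\mu\nabla\dv-\mu_1\curl\curl$, the two equations
combine, in suitable units, into
\[
\mu(z_t+u\cdot\nabla z)+z+\mu_1\curl\omega=\cdots .
\]
The obstacle is $\curl\omega$, which is of top order. However, $z$ is a gradient, so
pairing with $z$ turns this term into a boundary integral. The transport term gives
another one, and their sum is
\[
\int_{\pd\Omega}\Big\{\frac\mu2(u\cdot n)|z|^2+\mu_1z\cdot(n\times\omega)\Big\}dS
\ \ge\ -C\int_{\pd\Omega}|\omega|^2\,dS ,
\]
because $u\cdot n\ge c>0$. The trace of $\omega$ costs half a derivative less than
$\curl\omega$, so interpolation absorbs it. This is Lemma \ref{key}, which serves for
both the stationary and the time-dependent problem.

The other ingredients are known. Combining the two equations to damp the density
is the device of \cite{MN}; compare the effective viscous flux in \cite{Ho}. The good
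sign of the outflow term is used in \cite{KNZ,KK,SZ}. The closest precedent that we
know for the step above is \cite{KKL}. There the viscous term is also written with
$\curl\curl$, and the boundary dissipation of tangential derivatives controls a trace
left over from the lowest-order estimate. Our weighted $L^2$ estimate is that of
\cite{NNY,NN}, and its application to two solutions follows \cite{SZ}. For bounded
monotone weights, see also \cite{Go}. Keeping the transport term in the linearized
stationary problem is customary, as in \cite{BdV}, and so is combining bounds in a
high norm with contraction in a low one, as in \cite{Ka}.

Section \ref{sec2} rewrites the equations, and Section \ref{sec3} contains the linear
estimates. Theorem \ref{th1} is proved in Section \ref{sec4}, and the remaining results
in Section \ref{sec5}. The Appendix lists the standard facts that we use.

\section{Reformulation}\label{sec2}

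Let $c_+:=\sqrt{p'(\rho_+)}$. Replacing $\rho,u,t,\mu_i$ by
$\rho/\rho_+,\,u/c_+,\,c_+t,\,\mu_i/(\rho_+c_+)$, we may assume $\rho_+=1$, $u_+=-a$ and
$p(\rho)=\rho^\gamma/\gamma$. Our unknown is
\[
W=(\sigma,v):=(\log\rho,\ u+ae_1).
\]
The letters $u$ and $v$ are always related in this way. Note that
\begin{equation}\label{out}
u\cdot n\ge a(1+|\nabla M|^2)^{-1/2}-|v|\ge c\quad\text{on }\pd\Omega
\qquad\text{whenever }[v]_3\le\ep .
\end{equation}
The equations become
\begin{equation}\label{W}
W_t+\cF(W)=0,\qquad \cF(W):=P_uW-(0,N(W)),
\end{equation}
where
\begin{align*}
P_u(\vp,\psi)&:=\big(u\cdot\nabla\vp+\dv\psi,\ -a\pd_1\psi-L\psi+\nabla\vp\big),\\
N(W)&:=-v\cdot\nabla v+(e^{-\sigma}-1)Lv+(1-e^{(\gamma-1)\sigma})\nabla\sigma .
\end{align*}
Only the following structure of $N$ matters:
\[
N(W)=A(W)\cD W,\qquad \cD W:=(\nabla\sigma,\nabla v,\nabla^2v),
\]
with a smooth matrix function $A$ such that $A(0)=0$.

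Let $W$ and $W^*$ be two states, and let $\Phi=(\vp,\psi):=W-W^*$. Write
$A(W)-A(W^*)=B\Phi$, with $B=B(W,W^*)$ smooth. Then
\begin{gather}
\cF(W)-\cF(W^*)=P_u\Phi-(f,g),\label{diff}\\
f:=-\psi\cdot\nabla\sigma^*,\qquad
g:=N(W)-N(W^*)=A(W)\cD\Phi+(B\Phi)\cD W^*.\label{fg}
\end{gather}
The ratio of $\rho-\rho^*$ to $\vp$ is a smooth positive function of
$(\sigma,\sigma^*)$. By \eqref{prod} and \eqref{comp}, these two differences have
comparable norms in $H^j$ and in $H^j_\beta$ for $j\le k$, provided both states are
small in $H^k_{\rm ul}$ with $k\ge2$. It therefore suffices to prove the theorems in
the new variables.

A \emph{weight} is a positive, locally Lipschitz function $w(x_1)$ on
$[\inf M,\infty)$ with $0\le w'\le\beta w$. We write $\Phi\in H^2(w)$ if
$\sqrt w\,\pd^\nu\Phi\in L^2$ for $|\nu|\le2$, and we put
\[
|\Phi|_w^2:=\int_\Omega w\,(|\Phi|^2+|\nabla\psi|^2)\,dx .
\]

\begin{lemma}\label{weak}
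Let $[W]_3+[W^*]_3\le\ep$, let $w$ be a weight, and let $\Phi\in H^2(w)$. For every
vector field $\chi\in H^2(w)$ vanishing on $\pd\Omega$,
\[
|\langle wg,\chi\rangle|\lesssim\ep\,|\Phi|_w\,|(0,\chi)|_w .
\]
\end{lemma}

\begin{proof}
Each entry of $\cD\Phi$ is a first derivative of an entry of $(\Phi,\nabla\psi)$, and
$\|A(W)\|_{W^{1,\infty}}\lesssim\ep$. One integration by parts thus handles the first
term of $g$. By \eqref{prod}, the second contributes at most
$C\|\sqrt w\,\Phi\|\,[\cD W^*]_1\|\sqrt w\,\chi\|_1$.
\end{proof}

Finally, let $\bar W=(\bar\sigma,\bar v)$ be the state with density $\rt\circ\Mt$ and
velocity $\bar u:=\ut\circ\Mt+U$. It satisfies \eqref{bc}. Evaluate the profile at
$\Mt$, and read $\nabla M$ as $(0,\pd_2M,\pd_3M)$. By \eqref{ode}, the components of
$\cF(\bar W)$ are
\begin{align*}
F_1&=U\cdot\nabla\bar\sigma+\dv U,\\
F_2&=\bar u\cdot\nabla U+U\cdot\nabla\ut-\rt^{-1}LU\\
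&\quad-\rt^{-1}\big\{\mu_1(\ut_1''|\nabla M|^2-\ut_1'\Delta M)e_1
+\big(p'(\rt)\rt'-(\mu_1+\mu_2)\ut_1''\big)\nabla M\big\}.
\end{align*}
Every term contains either $U$, or a derivative of $M$ multiplied by a derivative of
the profile. Hence \eqref{decay} gives
\begin{equation}\label{res}
[e^{\beta x_1/2}\bar W]_6+\|F_1\|_{5,\beta}+\|F_2\|_{4,\beta}\lesssim\delta .
\end{equation}

\section{Linear estimates}\label{sec3}

In this section $u=-ae_1+v$ is a given vector field.

\subsection{$L^2$ estimate}

The supersonic condition enters through the next lemma.

\begin{lemma}\label{L2}
Let $\beta$ be small, $[v]_3\le\ep$, and let $w$ be a weight. If $\Phi\in H^2(w)$ and
$\psi|_{\pd\Omega}=0$, then
\begin{equation}\label{L2a}
2\langle wP_u\Phi,\Phi\rangle\ge
c\int_\Omega(w'|\Phi|^2+w|\nabla\psi|^2)\,dx-\int_\Omega w|\dv v|\vp^2\,dx .
\end{equation}
In particular,
\begin{equation}\label{L2b}
\langle wP_u\Phi,\Phi\rangle\ge c\beta\,|\Phi|_w^2\qquad\text{for }w=e^{\beta x_1}.
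\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{align}
2\langle wP_u\Phi,\Phi\rangle
={}&\int_{\pd\Omega}w(u\cdot n)\vp^2\,dS
+\int_\Omega w'\big(a|\Phi|^2-2\vp\psi_1-v_1\vp^2\big)\,dx\notag\\
&+\int_\Omega w\big\{2\mu_1|\nabla\psi|^2+2(\mu_1+\mu_2)(\dv\psi)^2
-\vp^2\dv v\big\}\,dx\notag\\
&+2\int_\Omega w'\big\{\mu_1\psi\cdot\pd_1\psi+(\mu_1+\mu_2)\psi_1\dv\psi\big\}\,dx .
\label{id}
\end{align}
The boundary term is nonnegative by \eqref{out}. The second integrand is at least
$(a-1-C\ep)w'|\Phi|^2$. The last line is bounded in absolute value by the integral of
$\frac{a-1}2w'|\psi|^2+C\beta w|\nabla\psi|^2$. This proves \eqref{L2a}.
Since $|\dv v|\lesssim\ep$ and $\ep$ is small compared with $\beta$, \eqref{L2b} follows.
\end{proof}

\subsection{Spatial-derivative estimate}

The following lemma is the main point of the paper. The case of interest is
$\theta=1$. The other values are included for the method of continuity.

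\begin{lemma}\label{key}
Let $k\in\{3,5\}$, $0\le\theta\le1$ and $\sup_t[v]_k\le\ep$. Suppose that
$\vp\in CH^k$, $\psi\in L^2(H^{k+1}\cap H^1_0)$ and $f\in L^2H^k$ satisfy
\[
\vp_t+u\cdot\nabla\vp+(1-\theta)\vp+\theta\dv\psi=f,
\]
and put $h:=L\psi-\theta\nabla\vp$. Then, in time-integrated form,
\begin{equation}\label{keyest}
\mu\frac d{dt}\|\nabla\vp\|_{k-1}^2+c\big(\|\nabla\vp\|_{k-1}^2+\|\nabla\psi\|_k^2\big)
\le C\big(\|\nabla f\|_{k-1}^2+\|h\|_{k-1}^2+\|\nabla\psi\|_{k-1}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For $|\nu|\le k-1$ let $z:=\nabla\pd^\nu\vp$ and $\omega:=\curl\pd^\nu\psi$. Apply
$\mu\nabla\pd^\nu$ to the equation and substitute
$\mu\nabla\dv\psi=h+\theta\nabla\vp+\mu_1\curl\curl\psi$. The result is
\begin{equation}\label{z}
\mu(z_t+u\cdot\nabla z)+\kappa z+\theta\mu_1\curl\omega=r,
\end{equation}
where $\kappa:=\theta^2+\mu(1-\theta)\ge c$ and
$r:=\mu\nabla\pd^\nu f-\theta\pd^\nu h-\mu[\nabla\pd^\nu,v\cdot\nabla]\vp$.
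By \eqref{comm},
\begin{equation}\label{r}
\|r\|\lesssim\|\nabla f\|_{k-1}+\|h\|_{k-1}+\ep\|\nabla\vp\|_{k-1}.
\end{equation}

Suppose first that $z\in L^2H^1$. Since $\curl z=0$, we have
$z\cdot\curl\omega=\dv(\omega\times z)$. Pairing \eqref{z} with $2z$ therefore gives
\begin{multline*}
\mu\frac d{dt}\|z\|^2+2\kappa\|z\|^2
+\int_{\pd\Omega}\big\{\mu(u\cdot n)|z|^2+2\theta\mu_1z\cdot(n\times\omega)\big\}\,dS\\
=2\langle r,z\rangle+\mu\int_\Omega|z|^2\dv v\,dx .
\end{multline*}
By \eqref{out}, the boundary integrand is at least $-C|\omega|^2$. The trace
inequality \eqref{trace} now yields
\begin{equation}\label{zest}
\mu\frac d{dt}\|z\|^2+\kappa\|z\|^2\le C\big(\|r\|^2+\|\omega\|\|\nabla\omega\|\big).
\end{equation}

For general $z\in CL^2$ we mollify. Take $j\in C_c^\infty(\R^3)$ with integral one and
support in the cone $\{y_1>\|\nabla M\|_{L^\infty}|y'|\}$, and let
$\cJ_\eta z(x):=\int j(y)z(x+\eta y)\,dy$. This involves only values in $\Omega$ and
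commutes with derivatives. Hence $\cJ_\eta z$ is curl-free, and
$(\cJ_\eta z,\cJ_\eta\omega)$ satisfies \eqref{z} with right side
$\cJ_\eta r+\mu[u\cdot\nabla,\cJ_\eta]z$. Since $u$ is Lipschitz in $x$, Friedrichs'
lemma \cite{Fr} says that this commutator is uniformly bounded on $L^2$ and tends to
zero strongly as $\eta\to0$. So the integrated form of \eqref{zest} passes to the limit.

Summing \eqref{zest} over $\nu$ and using \eqref{r}, we obtain
\[
\mu\frac d{dt}\|\nabla\vp\|_{k-1}^2+c\|\nabla\vp\|_{k-1}^2
\le C\big(\|\nabla f\|_{k-1}^2+\|h\|_{k-1}^2+\|\nabla\psi\|_{k-1}\|\nabla\psi\|_k\big).
\]
Lemma \ref{ell}, applied to $L\psi=h+\theta\nabla\vp$, gives
$\|\nabla\psi\|_k^2\lesssim\|h\|_{k-1}^2+\|\nabla\vp\|_{k-1}^2+\|\nabla\psi\|^2$.
Adding a small multiple of this inequality and using Young's inequality proves
\eqref{keyest}.
\end{proof}

\subsection{The linear stationary problem}

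Let $\cH:=H^5_\beta\times(H^6_\beta\cap H^1_0)$, with
$\|\Phi\|_\cH:=\|\vp\|_{5,\beta}+\|\psi\|_{6,\beta}$.

\begin{proposition}\label{linear}
There is $\beta>0$ such that, if $[v]_5\le\ep$ and $(f,g)\in H^5_\beta\times H^4_\beta$,
the equation $P_u\Phi=(f,g)$ has a unique solution $\Phi\in\cH$. Moreover,
$\|\Phi\|_\cH\lesssim\|f\|_{5,\beta}+\|g\|_{4,\beta}$.
\end{proposition}

\begin{proof}
Give $Y:=\{(\vp,\psi)\in H^5\times(H^6\cap H^1_0):u\cdot\nabla\vp\in H^5\}$ its graph
norm. Define bounded operators from $Y$ to $H^5\times H^4$ by
\[
P^0(\vp,\psi):=(\vp+u\cdot\nabla\vp,\ \psi-L\psi),\qquad
P^1:=e^{\beta x_1/2}P_ue^{-\beta x_1/2},
\]
and $P^\theta:=(1-\theta)P^0+\theta P^1$. We must invert $P^1$. The operator $P^0$ is
onto by Lemmas \ref{ell} and \ref{transport}. By the method of continuity
\cite[Theorem 5.2]{GT}, it suffices to prove that $P^\theta\Phi=(f,g)$ implies
$\|\Phi\|_Y\lesssim\|f\|_5+\|g\|_4$, uniformly in $\theta\in[0,1]$.

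The operator $P^1$ is $P_u$ with $\pd_1$ replaced by $\pd_1-\beta/2$. Thus
$(P^1-P_u)\Phi$ has first component $-\frac\beta2(u_1\vp+\psi_1)$, and its second
component is a combination of $\vp,\psi,\nabla\psi$ with constant coefficients of size
$O(\beta)$. Lemma \ref{key}, applied with $k=5$ to time-independent functions, gives
\[
\|\nabla\vp\|_4+\|\nabla\psi\|_5\le C\big(\|f\|_5+\|g\|_4+\|\psi\|_5+\beta\|\vp\|_5\big).
\]
We now fix $\beta$ so small that $C\beta\le1/2$ and Lemma \ref{L2} applies. By
interpolation,
\[
\|\vp\|_5+\|\psi\|_6\lesssim\|f\|_5+\|g\|_4+\|\Phi\| .
\]
Next, $\langle P^\theta\Phi,\Phi\rangle\ge c\|\Phi\|^2$. This holds for $\theta=1$ by
\eqref{L2b}, for $\theta=0$ by \eqref{out} and integration by parts, and hence for all
$\theta$. So $\|\Phi\|\lesssim\|(f,g)\|$. Finally, the first equation bounds
$\|u\cdot\nabla\vp\|_5$.
\end{proof}

\section{Construction of stationary solutions}\label{sec4}

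\subsection{Uniqueness}

One comparison gives both uniqueness statements and the exponential rate.

\begin{lemma}\label{compare}
Let $W$ and $W^*$ solve \eqref{W} on $[0,T]$, with the same boundary velocity and
$\sup_t([W]_3+[W^*]_3)\le\ep$. Suppose that $\Phi:=W-W^*\in CH^3$ and
$\Phi(0)\in L^2_\beta$. Then $\Phi\in CL^2_\beta$, and
\[
e^{ct}\|\Phi(t)\|_{0,\beta}^2+c\int_0^t\|\nabla\psi\|_{0,\beta}^2\,d\tau
\le\|\Phi(0)\|_{0,\beta}^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{diff}, $\Phi_t+P_u\Phi=(f,g)$. Pair this with $2w\Phi$, where
$w=w_j:=\min\{e^{\beta x_1},j\}$. Lemmas \ref{weak} and \ref{L2}, together with
$|f|\lesssim\ep|\psi|$, give
\begin{equation}\label{cmp}
\frac d{dt}\int_\Omega w|\Phi|^2dx+c\int_\Omega(w'|\Phi|^2+w|\nabla\psi|^2)\,dx
\le C\ep\int_\Omega w|\Phi|^2dx .
\end{equation}
By Gronwall's inequality and monotone convergence, $\Phi\in L^\infty L^2_\beta$ and
$\nabla\psi\in L^2L^2_\beta$. In view of \eqref{id} and Lemma \ref{weak}, the time
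derivative in \eqref{cmp} is then bounded in absolute value by an integrable function
independent of $j$. Hence $\|\Phi\|_{0,\beta}^2$ is absolutely continuous. Together with
$\Phi\in CL^2$, this gives $\Phi\in CL^2_\beta$. Letting $j\to\infty$, we obtain
\eqref{cmp} for $w=e^{\beta x_1}$. Now $w'=\beta w$, so the right side is absorbed, and
the estimate follows.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\cK:=\{\Phi\in\cH:\|\Phi\|_\cH\le\Lambda\delta\}$, where $\Lambda\ge1$ is chosen
below and $\Lambda\delta$ is small. For $\Phi\in\cK$ put $W:=\bar W+\Phi$, let $u$ be its
velocity, and define $f,g$ by \eqref{fg} with $W^*=\bar W$. By \eqref{res}, \eqref{prod}
and \eqref{comp},
\[
[W]_5\lesssim\Lambda\delta,\qquad
\|f\|_{5,\beta}+\|g\|_{4,\beta}\lesssim([W]_4+[\bar W]_6)\|\Phi\|_\cH
\lesssim\Lambda^2\delta^2 .
\]
Proposition \ref{linear} defines $\cT\Phi\in\cH$ by
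\[
P_u\cT\Phi=(f,g)-\cF(\bar W),
\]
and gives $\|\cT\Phi\|_\cH\le C(\delta+\Lambda^2\delta^2)$. With $\Lambda=2C$ and
$\delta$ small, $\cT$ maps $\cK$ into itself.

Let $w=e^{\beta x_1}$. By weak compactness, $\cK$ is complete for the norm $|\cdot|_w$.
Given $\Phi^1,\Phi^2\in\cK$, let $\xi$ be the scalar component of $\cT\Phi^2$. Then
\[
P_{u^1}(\cT\Phi^1-\cT\Phi^2)
=\big(-(\psi^1-\psi^2)\cdot\nabla(\bar\sigma+\xi),\ N(W^1)-N(W^2)\big).
\]
Pair this with $w(\cT\Phi^1-\cT\Phi^2)$. Since
$\|\nabla(\bar\sigma+\xi)\|_{L^\infty}\lesssim\delta$, Lemma \ref{weak} and \eqref{L2b}
give $|\cT\Phi^1-\cT\Phi^2|_w\lesssim\delta|\Phi^1-\Phi^2|_w$. Hence $\cT$ has a fixed
point $\Phi^s\in\cK$. By \eqref{diff}, $W^s:=\bar W+\Phi^s$ satisfies $\cF(W^s)=0$, and it
is the required solution.

If $\ep_1$ and $\delta$ are small, Lemma \ref{compare} applies to any two stationary
solutions in the uniqueness class. Their difference is constant in time and decays,
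so it is zero.
\end{proof}

By \eqref{res} and the bound on $\Phi^s$, the solution satisfies
\begin{equation}\label{Ws}
[e^{\beta x_1/2}W^s]_5\lesssim\delta,\qquad\text{and so}\qquad
|W^s|+|\cD W^s|\lesssim\delta e^{-\beta x_1/2}.
\end{equation}

\section{Time-global solvability and stability}\label{sec5}

From now on $\Phi=(\vp,\psi):=W-W^s$, $u=u^s+\psi$, and $f,g$ are given by \eqref{fg}
with $W^*=W^s$. Problem \eqref{ns} reads $\Phi_t+P_u\Phi=(f,g)$, or
\begin{subequations}\label{pert}
\begin{gather}
\vp_t+u\cdot\nabla\vp=f-\dv\psi,\label{pert1}\\
\psi_t-L\psi=G:=g+a\pd_1\psi-\nabla\vp,\label{pert2}\\
\psi|_{\pd\Omega}=0,\qquad\Phi(0)=\Phi_0 .
\end{gather}
\end{subequations}
The value $G(0)$ is determined by $\Phi_0$, and \eqref{compat} says that $\psi_0$ and
$L\psi_0+G(0)$ belong to $H^1_0$. Let $Z(T)$ be the space of vector fields with
\[
\|\psi\|_{Z(T)}^2:=\|\psi\|_{L^\infty H^3}^2+\|\psi_t\|_{L^\infty H^1}^2
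+\|\psi\|_{L^2H^4}^2+\|\psi_t\|_{L^2H^2}^2<\infty .
\]
By \eqref{time}, $Z(T)\subset CH^3$. We call a solution \emph{regular} if $\vp\in CH^3$,
$\psi\in Z(T)$ and $\psi_t\in CH^1_0$. A regular solution belongs to $X(0,T)$ and is
compatible at every time. The dissipation is measured by
\[
S:=\|\nabla\vp\|_2+\|\nabla\psi\|_3+\|e^{-\beta x_1/4}\Phi\|,\qquad
D:=S^2+\|\psi_t\|_2^2 .
\]

\begin{lemma}\label{local}
There are $T_0>0$ and $C_1\ge1$ such that, for compatible data with
$\|\Phi_0\|_3+\delta\le\ep$, problem \eqref{pert} has a regular solution on $[0,T_0]$
with $\sup_t\|\Phi\|_3\le C_1\|\Phi_0\|_3$.
\end{lemma}

\begin{proposition}\label{apriori}
There is $C_2\ge1$, independent of $T$, such that every regular solution on $[0,T]$
with $\sup_t\|\Phi\|_3+\delta\le\ep$ satisfies
\[
\sup_t\|\Phi\|_3^2+\int_0^TD\,dt\le C_2^2\|\Phi_0\|_3^2 .
\]
\end{proposition}

\subsection{Nonlinear terms}

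\begin{lemma}\label{nonlin}
If $\|\Phi\|_3+\delta\le\ep$, then
\begin{gather}
\|f\|_3+\|g\|_2\lesssim\ep S,\qquad \|g\|_1\lesssim\ep\|\Phi\|_3,\qquad
\|g_t\|\lesssim\ep(\|\vp_t\|_1+\|\psi_t\|_2),\label{n1}\\
\int_\Omega\big(|f\vp|+|g\cdot\psi|+|\dv v|\vp^2\big)\,dx\lesssim\ep S^2.\label{n2}
\end{gather}
\end{lemma}

\begin{proof}
We have $[A(W)]_3\lesssim\ep$, $[B]_3\lesssim1$ and
$\|\cD\Phi\|_2+\|e^{-\beta x_1/2}\Phi\|_3\lesssim S$. By \eqref{fg}, \eqref{Ws} and
\eqref{prod},
\[
\|f\|_3\lesssim\delta\|e^{-\beta x_1/2}\Phi\|_3,\qquad
\|g\|_j\lesssim\ep\|\cD\Phi\|_j+\delta\|e^{-\beta x_1/2}\Phi\|_j\quad(j=1,2).
\]
Also $g_t=A(W)\cD\Phi_t+(A'(W)\Phi_t)\cD W$, so
$\|g_t\|\lesssim\ep\|\cD\Phi_t\|+[\cD W]_1\|\Phi_t\|_1$. This proves \eqref{n1}.
By \eqref{Ws}, the integrand in \eqref{n2} is at most
\[
C\delta e^{-\beta x_1/2}\big(|\Phi|^2+|\cD\Phi|^2\big)+C|\Phi|^2|\cD\Phi| .
\]
The first part has integral $\lesssim\delta S^2$. By \eqref{sob}, the second has integral
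$\lesssim\|\Phi\|_{L^3}\|\Phi\|_{L^6}\|\cD\Phi\|\lesssim\ep S^2$.
\end{proof}

\subsection{Time-local solvability}

We use the usual iteration between the transport and parabolic equations. A general
result of this kind is in \cite{KKloc}.

\begin{proof}[Proof of Lemma \ref{local}]
Let $T\le1$ and $R:=\Lambda\|\Phi_0\|_3$, where $\Lambda$ is a large constant and $R$ is
small. The set $\cK:=\{\psi\in Z(T):\psi(0)=\psi_0,\ \|\psi\|_{Z(T)}\le R\}$ contains
$(e^{t\Delta}E\psi_0)|_\Omega$, with $E$ the extension operator of the Appendix. By weak
compactness, it is complete for the norm
$\|\psi\|_*:=\|\psi\|_{L^\infty L^2}+\|\psi\|_{L^2H^1}$.

Given $\psi\in\cK$, solve \eqref{pert1} with $\vp(0)=\vp_0$ by Lemma \ref{transport}.
That lemma and the equation give $\sup_t(\|\vp\|_3+\|\vp_t\|_2)\lesssim R$. Form $G$ from
$(\vp,\psi)$. With $q:=T^{1/2}+\delta+R$, \eqref{n1} gives
\[
\|G(0)\|_1\lesssim\|\Phi_0\|_3,\qquad \|G\|_{L^2H^2}+\|G_t\|_{L^2L^2}\lesssim qR .
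\]
Let $\cT\psi$ be the solution given by Lemma \ref{parab} for the data $\psi_0$ and $G$.
Then $\|\cT\psi\|_{Z(T)}\le C(\|\Phi_0\|_3+qR)$, so $\cT\cK\subset\cK$ if $\Lambda\ge2C$
and $q$ is small.

For $\psi^1,\psi^2\in\cK$, mark differences by a hat. We have $\hat\vp(0)=0$ and
\[
\hat\vp_t+u^1\cdot\nabla\hat\vp=-\dv\hat\psi-\hat\psi\cdot\nabla(\sigma^s+\vp^2).
\]
Pairing with $\hat\vp$ and using \eqref{out} gives
$\sup_t\|\hat\vp\|\lesssim\|\hat\psi\|_*$. The field $\chi:=\cT\psi^1-\cT\psi^2$ solves
$\chi_t-L\chi=\hat G$ with zero initial and boundary values. By Lemma \ref{weak} and
integration by parts,
\[
|\langle\hat G,\chi\rangle|\lesssim
\big(\|\hat\vp\|+\|\hat\psi\|+(\delta+R)\|\nabla\hat\psi\|\big)\|\chi\|_1 .
\]
The energy estimate for $\chi$ now gives $\|\chi\|_*\lesssim q\|\hat\psi\|_*$. For a fixed
small $T=T_0$ and small $\ep$, the map $\cT$ is therefore a contraction. Its fixed point
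gives the required solution.
\end{proof}

\subsection{The a priori estimate}

\begin{proof}[Proof of Proposition \ref{apriori}]
Put $J:=\int_0^TD\,dt<\infty$ and $I:=\|\Phi_0\|_3^2+\ep J$. Call a function $b(t)\ge0$
\emph{subordinate} if
\[
\int_0^Tb\,dt\le\eta J+C_\eta I\qquad\text{for every }\eta>0,
\]
with $C_\eta$ independent of $T$, $\ep$ and the solution. We shall show that $D$ itself
is subordinate. By \eqref{pert1} and \eqref{n1},
\begin{equation}\label{phit}
\|\vp_t\|_1\lesssim\|\nabla\Phi\|_1+\|f\|_1\lesssim S .
\end{equation}
Hence $\|f\|_3^2$, $\|g\|_2^2$ and $\|g_t\|^2$ are subordinate, again by \eqref{n1}.

\emph{Step 1.} The weight $w:=2-e^{-\beta(x_1-\inf M)/2}$ satisfies $1\le w\le2$ and
$w'\ge ce^{-\beta x_1/2}$. Pair $\Phi_t+P_u\Phi=(f,g)$ with $2w\Phi$. Then \eqref{L2a} and
\eqref{n2} give
\begin{equation}\label{s1}
\sup_t\|\Phi\|^2+\int_0^T\big(\|\nabla\psi\|^2+\|e^{-\beta x_1/4}\Phi\|^2\big)\,dt
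\lesssim I .
\end{equation}
By interpolation with $\|\nabla\psi\|_3^2\le D$, the function $\|\nabla\psi\|_2^2$ is
subordinate.

\emph{Step 2.} Pairing \eqref{pert2} with $\psi_t$ gives
\[
\|\psi_t\|^2+\frac d{dt}\Big\{\frac12\langle-L\psi,\psi\rangle
-\langle\vp,\dv\psi\rangle\Big\}
=\langle g+a\pd_1\psi,\psi_t\rangle-\langle\vp_t,\dv\psi\rangle .
\]
The expression in braces is at least $-C\|\vp\|^2$, and the right side is at most
$C\ep D+C\|\nabla\psi\|D^{1/2}$. By \eqref{s1},
$\int_0^T\|\psi_t\|^2dt\lesssim I+(IJ)^{1/2}$. Thus $\|\psi_t\|^2$ is subordinate, and by
interpolation so is $\|\psi_t\|_1^2$.

\emph{Step 3.} Solving \eqref{pert2} for $\nabla\vp$ shows that
$\|\nabla\vp\|_1\lesssim\|g\|_1+\|\psi_t\|_1+\|\nabla\psi\|_2$. So $\|\nabla\vp\|_1^2$ is
subordinate. By \eqref{phit}, the same holds for $\|\vp_t\|_1^2$, and hence for
\[
\|G_t\|^2=\|g_t+a\pd_1\psi_t-\nabla\vp_t\|^2 .
\]
Since $\|\psi_t(0)\|_1\lesssim\|\Phi_0\|_3$, estimate \eqref{par1} and Lemma \ref{ell}
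show that $\|\psi_t\|_2^2$ is subordinate.

\emph{Step 4.} Apply Lemma \ref{key} with $k=3$, $\theta=1$ and
$h=\psi_t-a\pd_1\psi-g$. Every term on the right of \eqref{keyest} is now known to be
subordinate. Combining this with \eqref{s1} and Step 3, we get
\[
\sup_t\|\nabla\vp\|_2^2+J\le\eta J+C_\eta I .
\]
Take $\eta=1/2$, and then $\ep$ small. It follows that $J$, $I$ and
$\sup_t(\|\Phi\|^2+\|\nabla\vp\|_2^2)$ are all $\lesssim\|\Phi_0\|_3^2$. Finally,
\eqref{time} applied to $\nabla\psi$ gives
$\sup_t\|\nabla\psi\|_2^2\lesssim\|\Phi_0\|_3^2+J$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{th3}]
Choose $\ep_0$ so that $C_1C_2\|\Phi_0\|_3+\delta\le\ep$. Suppose that a regular solution
with $\|\Phi\|_3\le C_2\|\Phi_0\|_3$ exists on $[0,jT_0]$, where $j\ge0$. Lemma \ref{local}
extends it to $[0,(j+1)T_0]$ with $\|\Phi\|_3\le C_1C_2\|\Phi_0\|_3$, and Proposition
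\ref{apriori} restores the original bound. The solution is therefore global, and
$D\in L^1(0,\infty)$.

By \eqref{phit}, both $\|\nabla\Phi\|^2$ and its time derivative are bounded in absolute
value by $CD$. Hence $\|\nabla\Phi(t)\|\to0$, and \eqref{sob} and \eqref{interp} give
\[
\|\Phi\|_{L^\infty}\lesssim\|\nabla\Phi\|_1
\lesssim\|\nabla\Phi\|^{1/2}\|\Phi\|_3^{1/2}\to0 .
\]
If another solution in $X(0,T)$ agrees with $\Phi$ up to a time $t_0<T$, then by
continuity it stays small slightly beyond $t_0$. Lemma \ref{compare} shows that the two
solutions agree there as well. So they agree on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Apply Lemma \ref{compare} to the solution just constructed and to $W^*=W^s$. It gives
$\Phi\in X_\beta(0,T)$ for every $T$, and $\|\Phi(t)\|\lesssim e^{-ct}\|\Phi_0\|_{0,\beta}$.
The conclusion follows from
$\|\Phi\|_{L^\infty}\lesssim\|\Phi\|_2\lesssim\|\Phi\|^{1/3}\|\Phi\|_3^{2/3}$.
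\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The domain has entered the constants only through upper bounds for $\|M\|_{H^9}$, in
\eqref{res}, and for $\|M\|_{W^{7,\infty}}$ elsewhere.
\end{proof}

\appendix
\section{General inequalities and classical linear problems}

Higher-order reflection in the variable $\Mt$ gives an extension operator $E$ from
$\Omega$ to $\R^3$. It is bounded on $H^k$ and $H^k_{\rm ul}$ for $k\le7$, and
$\|\nabla Ef\|_{L^2(\R^3)}\lesssim\|\nabla f\|$. All Sobolev indices below are integers
between $0$ and $7$.

\begin{lemma}
For $f$ in the relevant Sobolev space,
\begin{gather}
\|f\|_{L^6}\lesssim\|\nabla f\|,\qquad \|f\|_{L^\infty}\lesssim\|\nabla f\|_1,\qquad
\|f\|_{L^\infty}\lesssim[f]_2,\label{sob}\\
\|f\|_j\lesssim\|f\|^{1-j/k}\|f\|_k^{j/k}\qquad(0<j<k),\label{interp}\\
\|f\|_{L^2(\pd\Omega)}^2\lesssim\|f\|\|\nabla f\| .\label{trace}
\end{gather}
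If $k,l\ge j$ and $k+l\ge j+2$, then
\begin{equation}\label{prod}
\|bf\|_j\lesssim[b]_k\|f\|_l,\qquad [bf]_j\lesssim[b]_k[f]_l .
\end{equation}
For a fixed smooth function $A$,
\begin{equation}\label{comp}
[A(W)-A(0)]_k\lesssim[W]_k\qquad(k\ge2,\ [W]_k\le1).
\end{equation}
For $k\ge3$ and $|\nu|\le k$,
\begin{equation}\label{comm}
\|[\pd^\nu,v\cdot\nabla]\vp\|\lesssim[v]_k\|\nabla\vp\|_{k-1}.
\end{equation}
If $f\in L^2H^{k+1}$ and $f_t\in L^2H^{k-1}$, then $f\in CH^k$ and, uniformly in $T$,
\begin{equation}\label{time}
\sup_t\|f\|_k^2\lesssim\|f(0)\|_k^2+\int_0^T\big(\|f\|_{k+1}^2+\|f_t\|_{k-1}^2\big)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Inequalities \eqref{sob}, \eqref{interp} and \eqref{time} follow from their versions on
$\R^3$ by means of $E$; for the second one in \eqref{sob}, use $W^{1,6}\subset L^\infty$.
For \eqref{trace}, integrate $\pd_1|f|^2$ over $\Omega$. Inequalities \eqref{prod} and
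\eqref{comp} are the usual product and composition estimates, applied on each cell.
Leibniz' rule and \eqref{prod} with $j=0$ give \eqref{comm}.
\end{proof}

\begin{lemma}[Elliptic estimate]\label{ell}
Let $1\le k\le5$. If $\psi\in H^1_0$ and $L\psi\in H^{k-1}$, then $\psi\in H^{k+1}$ and
\[
\|\nabla\psi\|_k\lesssim\|L\psi\|_{k-1}+\|\nabla\psi\| .
\]
Moreover, $1-L$ maps $H^6\cap H^1_0$ onto $H^4$.
\end{lemma}

\begin{proof}
Let $Q$ be a cell, and let $Q'$ be a fixed slight enlargement of $Q$ within $\Omega$.
Interior and Dirichlet boundary regularity for the strongly elliptic operator $-L$
(see \cite[Chapter 4]{Mc}) give
$\|\psi\|_{H^{k+1}(Q)}\lesssim\|L\psi\|_{H^{k-1}(Q')}+\|\psi\|_{H^1(Q')}$.
For an interior cell, apply this to $\psi$ minus its mean on $Q'$. For both kinds of
cell, Poincar\'e's inequality then replaces the last norm by $\|\nabla\psi\|_{L^2(Q')}$.
Now square and sum. The last assertion follows from this regularity and the
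Lax--Milgram theorem.
\end{proof}

\begin{lemma}[Parabolic equation]\label{parab}
Let $\psi_0\in H^3\cap H^1_0$, $G\in L^2H^2$, $G_t\in L^2L^2$ and
$y_0:=L\psi_0+G(0)\in H^1_0$. The problem $\psi_t-L\psi=G$, $\psi|_{\pd\Omega}=0$,
$\psi(0)=\psi_0$ has a unique solution in $Z(T)$. It satisfies $\psi_t\in CH^1_0$ and
\begin{align}
\|L\psi_t\|_{L^2L^2}&\lesssim\|\nabla y_0\|+\|G_t\|_{L^2L^2}
&&\text{for all }T,\label{par1}\\
\|\psi\|_{Z(T)}&\lesssim\|\psi_0\|_3+\|y_0\|_1+\|G\|_{L^2H^2}+\|G_t\|_{L^2L^2}
&&\text{for }T\le1.\label{par2}
\end{align}
\end{lemma}

\begin{proof}
The operator $-L$ is nonnegative and self-adjoint on $L^2$, with domain $H^2\cap H^1_0$
and form domain $H^1_0$. By the spectral theorem, $y_t-Ly=G_t$, $y(0)=y_0$ has a solution
$y\in CH^1_0\cap L^2H^2$. Pairing with $-Ly$ gives
$\sup_t\|\nabla y\|+\|Ly\|_{L^2L^2}\lesssim\|\nabla y_0\|+\|G_t\|_{L^2L^2}$, and pairing
with $y$ bounds $\sup_t\|y\|$ when $T\le1$. The function $\psi:=\psi_0+\int_0^ty\,d\tau$
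solves the problem. Lemma \ref{ell}, applied to $y$ and to $L\psi=y-G$, together with
\eqref{time}, gives $\psi\in Z(T)$ and \eqref{par2}. The $L^2$ energy identity gives
uniqueness.
\end{proof}

\begin{lemma}[Transport equation]\label{transport}
Let $u=-ae_1+v$.
\begin{enumerate}
\item[\rm(i)] Let $T\le1$, $v\in CH^3_{\rm ul}$, $\sup_t[v]_3\le1$, $\vp_0\in H^3$ and
$f\in L^2H^3$. Then $\vp_t+u\cdot\nabla\vp=f$, $\vp(0)=\vp_0$ has a solution $\vp\in CH^3$
with $\sup_t\|\vp\|_3\lesssim\|\vp_0\|_3+\|f\|_{L^2H^3}$.
\item[\rm(ii)] If $[v]_5\le\ep$ and $f\in H^5$, then $\vp+u\cdot\nabla\vp=f$ has a solution
$\vp\in H^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $v$ and the data by $E$, solve on $\R^3$, and restrict to $\Omega$. On $\R^3$, for
$v\in CH^k_{\rm ul}$ and $k\ge3$, the equation $\vp_t+u\cdot\nabla\vp=0$ has a strongly
continuous propagator $\mathcal U(t,s)$ on $H^k$; see \cite{Ka}. By the energy estimate and
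\eqref{comm}, its norm is at most $\exp(C(t-s)\sup[v]_k)$. Duhamel's formula gives (i).
For (ii), take $\vp:=\int_0^\infty e^{-t}\,\mathcal U(t,0)Ef\,dt$, which converges in $H^5$
when $C\ep<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BdV} H.~Beir\~ao da Veiga, \emph{An $L^p$-theory for the $n$-dimensional,
stationary, compressible Navier--Stokes equations, and the incompressible limit for
compressible fluids. The equilibrium solutions}, Comm. Math. Phys. \textbf{109} (1987),
229--248.

\bibitem{Fr} K.~O. Friedrichs, \emph{The identity of weak and strong extensions of
differential operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Go} J.~Goodman, \emph{Nonlinear asymptotic stability of viscous shock profiles
for conservation laws}, Arch. Rational Mech. Anal. \textbf{95} (1986), 325--344.

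\bibitem{Ho} D.~Hoff, \emph{Global solutions of the Navier--Stokes equations for
multidimensional compressible flow with discontinuous initial data}, J. Differential
Equations \textbf{120} (1995), 215--254.

\bibitem{KKloc} Y.~Kagei and S.~Kawashima, \emph{Local solvability of an initial boundary
value problem for a quasilinear hyperbolic-parabolic system}, J. Hyperbolic Differ. Equ.
\textbf{3} (2006), 195--232.

\bibitem{KK} Y.~Kagei and S.~Kawashima, \emph{Stability of planar stationary solutions to
the compressible Navier--Stokes equation on the half space}, Comm. Math. Phys.
\textbf{266} (2006), 401--430.

\bibitem{KKL} M.-J. Kang, H.~Kim and H.~Lee, \emph{Asymptotic stability of viscous shock
for the outflow problem of 3D Navier--Stokes system}, arXiv:2609.07071 (2026).

\bibitem{Ka} T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic
systems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 181--205.

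\bibitem{KNZ} S.~Kawashima, S.~Nishibata and P.~Zhu, \emph{Asymptotic stability of the
stationary solution to the compressible Navier--Stokes equations in the half space},
Comm. Math. Phys. \textbf{240} (2003), 483--500.

\bibitem{LSZ} M.~Li, M.~Suzuki and K.~Z. Zhang, \emph{Stationary flows for viscous
heat-conductive fluid in a perturbed half-space}, arXiv:2410.14511 (2024).

\bibitem{Ma} A.~Matsumura, \emph{Inflow and outflow problems in the half space for a
one-dimensional isentropic model system of compressible viscous gas}, Methods Appl.
Anal. \textbf{8} (2001), 645--666.

\bibitem{MN} A.~Matsumura and T.~Nishida, \emph{Initial-boundary value problems for the
equations of motion of compressible viscous and heat-conductive fluids}, Comm. Math.
Phys. \textbf{89} (1983), 445--464.

\bibitem{Mc} W.~McLean, \emph{Strongly elliptic systems and boundary integral equations},
Cambridge University Press, 2000.

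\bibitem{NN} T.~Nakamura and S.~Nishibata, \emph{Convergence rate toward planar
stationary waves for compressible viscous fluid in multidimensional half space}, SIAM J.
Math. Anal. \textbf{41} (2009), 1757--1791.

\bibitem{NNY} T.~Nakamura, S.~Nishibata and T.~Yuge, \emph{Convergence rate of solutions
toward stationary solutions to the compressible Navier--Stokes equation in a half line},
J. Differential Equations \textbf{241} (2007), 94--111.

\bibitem{SZ} M.~Suzuki and K.~Z. Zhang, \emph{Stationary flows for compressible viscous
fluid in a perturbed half-space}, Comm. Math. Phys. \textbf{388} (2021), 1131--1180;
arXiv:1910.05604.

\bibitem{Va} A.~Valli, \emph{Periodic and stationary solutions for compressible
Navier--Stokes equations via a stability method}, Ann. Scuola Norm. Sup. Pisa Cl. Sci.
(4) \textbf{10} (1983), 607--647.

\end{thebibliography}

\end{document}
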